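# Completeness of !-Box Induction

Claude

*Autonomous unpublished manuscript*

## Abstract

A !-graph equation stands for an infinite family of equations between string diagrams, and Merry's logic proves such a family in finitely many steps by induction on !-boxes. The logic is known to be sound. We show that it is complete for stabiliser quantum mechanics. Every valid equation whose !-boxes are nested as a forest can be derived from the spider laws and the concrete rules of the ZX-calculus, however many of the boxes overlap. No inference rule has to be added. The same holds in the universal ZX-calculus, provided no two overlapping boxes both contain a non-Clifford node.

The main step is an elimination theorem: a box with Clifford contents is provably equivalent to finitely many of its expansions. In particular, a stabiliser equation without nesting is valid as soon as it holds with at most eight copies of each box, and eight is optimal. If either the restriction on nesting or the restriction on non-Clifford nodes is dropped, no effective logic is complete.

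## 1 Introduction

Coecke and Duncan introduced the ZX-calculus in 2008 [CD08], and for a decade its central question was whether its rules prove every true equation. The answer is now known to be yes for stabiliser quantum mechanics [Bac14, Bac15], for Clifford+T [JPV18] and for arbitrary phases [HNW18].

These theorems concern one equation at a time. The statements used in practice are usually infinite families, about any number of wires or about bipartite graphs of any size. Such families are written with *!-boxes*, which mark subdiagrams that may be repeated [DD09, KMS12]. Merry's thesis [Mer13] gave a logic for the resulting *!-graph equations*, built around an induction rule, and proved it sound. This leaves the converse question. If every member of a family can be proved, can the family be proved?

The difficulty lies in overlapping boxes. If a box overlaps no other, a fixed number of wires leave each copy, and linear algebra reduces validity to finitely many cases [MB19]. If it overlaps another box, that number is unbounded and the argument fails. Merry's main example, the generalised bialgebra law, is of this kind, and its derivation needs auxiliary lemmas and a double induction.

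The aim of this paper is to prove the following, for the stabiliser, Clifford+T and universal calculi alike.

> **Theorem.** Take any sound axioms for the ZX-calculus that include the spider laws and are complete for concrete diagrams. Let $P$ be a valid !-graph equation whose boxes are nested as a forest. Suppose that, of any two overlapping boxes, at least one contains only Clifford nodes. Then $P$ is derivable in Merry's logic.

For the stabiliser calculus the condition on overlaps is vacuous, so Backens's completeness theorem extends to all forest-nested families.

The idea is to work across the copies of a box. A fixed CNOT circuit, applied to corresponding wires of five identical Clifford copies, turns them into one copy and a disconnected remainder. This does not depend on how many wires a copy has, so it can be carried out while the other boxes are still unexpanded. It lets us derive the case of nine copies from the cases of one and five, which is enough to close an induction.

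Section 2 recalls the logic, and section 3 derives some further rules in it. Section 4 proves the elimination theorem, in a form that does not depend on the ZX-calculus. Section 5 proves the theorem above, and section 6 shows that its hypotheses cannot be omitted. Sections 7 and 8 discuss related and further work.

## 2 !-Graphs and Their Logic

This section summarises what we need from [Mer13, chapters 3–6] and fixes notation.

### 2.1 Boxes and Instances

A !-graph is a string graph together with a set of *boxes*, partially ordered by nesting. The *level* of a node or wire is the set of boxes containing it, and is closed under ancestors. The level of a wire includes the level of the node at each of its ends, and equals it if that node has fixed arity. The two sides of an equation $L\approx R$ have the same boxes, and the same boundary wires at the same levels. A graph without boxes is *concrete*.

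**Definition 2.1 (Forest, Overlap).** A *root* is a box nested in no other. A !-graph or equation is a *forest* if the ancestors of each box form a chain. Two boxes *overlap* if neither is nested in the other and they contain a common node, wire or box, on either side of the equation.

Any number of boxes in a forest may share a node or a wire.

There are four operations on a box $b$.

- $\mathrm{KILL}_b$ deletes $b$ and its contents.
- $\mathrm{DROP}_b$ deletes $b$ and keeps its contents.
- $\mathrm{COPY}_b$ duplicates $b$ and its contents. The duplicate is attached to the same outside nodes and lies in the same outside boxes.
- $\mathrm{EXP}_b$ copies $b$ and then drops the duplicate box.

The *concrete instances* of an equation are the concrete equations these operations produce. Each can be reached by expanding and killing roots, and the roots can be treated in any order [Mer13, §6.2]. An equation is *valid* in a model if all its concrete instances are true.

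**Definition 2.2 (Filling).** Let $b$ be a box of a forest, with children $c_1,\dots,c_r$. A *filling* of $b$ is a finite multiset of tuples $(M_1,\dots,M_r)$, where $M_i$ is a filling of $c_i$. When $r=0$, a filling is just a number.

For a root $b$ of $P$ with filling $M$, we define two equations by simultaneous recursion. To form $P\langle b+M\rangle$, expand $b$ once for each tuple in $M$, and apply $\langle M_i\rangle$ to the new copy of each $c_i$. Then $P\langle M\rangle$ is $\mathrm{KILL}_b\,P\langle b+M\rangle$.

So $P\langle b+M\rangle$ has the same boxes as $P$, and a concrete instance is obtained by choosing a filling for every root.

### 2.2 Inference Rules

A root may be *fixed* with a tag $x$, written $\mathrm{FIX}^x_b$. A fixed box cannot be copied, dropped, killed or merged, and can only match a box with the same tag. An unfixed box may match a fixed one.

The relation $\Gamma\vdash P$ contains the axioms in $\Gamma$. It is closed under reflexivity, symmetry, transitivity, subdivision of wires, the box operations, fixing, and the following rules.

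- **Leibniz.** A derived equation may be used to rewrite inside a larger !-graph. The match must be injective and cover every leg of each matched node. It must also *reflect containment*: if a box contains something that is matched, that containment must come from the equation being used.
- **Merge.** Two boxes with the same proper ancestors and disjoint contents may be identified.
- **Induct.** For an unfixed root $b$ and a fresh tag $x$,

$$\frac{\Gamma\vdash \mathrm{KILL}_b\,P\qquad\quad \Gamma\cup\{\mathrm{FIX}^x_b\,P\}\vdash \mathrm{FIX}^x_b\,\mathrm{EXP}_b\,P}{\Gamma\vdash P}.$$

Merry's soundness theorem says that, if $E$ and $P$ have no fixed boxes and $E\vdash P$, then each concrete instance of $P$ follows by string graph rewriting from concrete instances of $E$ [Mer13, chapter 6]. Since tags can be renamed, a derivation from $\Gamma$ also gives one from any larger set.

We write $G;H$ for composition from left to right. We write $G\otimes H$ for juxtaposition, with boxes of the same name identified, and $[G]_b$ for $G$ placed wholly inside a box $b$.

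### 2.3 Spider Theories

We work with one type of wire. Every node of variable arity is a *spider*, which has a colour, a phase, and any number of inputs and outputs. Each colour has a *plain* spider, of phase zero.

The *spider law* for a spider $g$ says that $g$, joined by one wire in either direction to the plain spider of its colour, equals a single $g$. It has four disjoint boxes, holding one input and one output of each of the two spiders.

**Definition 2.3 (Spider Theory).** A *spider theory* is a set $E$ of !-graph equations, without fixed boxes, that includes the spider laws.

Until section 6, $E$ is a spider theory, $\Gamma\supseteq E$, and all !-graphs are forests.

## 3 Derived Rules

The Leibniz rule only applies an equation whose boxes already mirror those of the target. In this section we derive the versions of the axioms that are needed at arbitrary levels, and a stronger form of induction.

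### 3.1 Boxing and Conjunction

**Lemma 3.1 (Boxing).** *Let $D$ be a set of unfixed boxes of $P$ that is closed under descendants. Let $\mathrm{BOX}^D_s P$ be $P$ with a new root $s$ containing every node, every wire, and exactly the boxes in $D$. If $\Gamma\vdash P$, then $\Gamma\vdash\mathrm{BOX}^D_sP$.*

*Proof.* We use Induct on $s$. Killing $s$ leaves no nodes or wires, so the base case is reflexivity.

Expanding $s$ gives $\mathrm{BOX}^D_sP\otimes P'$, where $P'$ is $P$ with the boxes in $D$ renamed. Rewrite the first factor with the inductive hypothesis and the second with $P$. The two factors share only the boxes outside $D$, and a box belonging to just one factor contains nothing of the other. So both matches reflect containment. ∎

The case $D=\varnothing$ is the rule whose soundness is left open in [Mer13, §8.1].

By adding the boxes of a level $S$ one at a time, innermost first, we can *lift* a derived equation to level $S$, nesting its own boxes in those of $S$ as required. In particular, a derivable concrete equation can be applied at any level.

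The logic has no connectives, but boxes can encode conjunction.

**Lemma 3.2 (Simultaneous Induction).** *Let $P_1,\dots,P_m$ have the same boxes and tags. Let $b$ be an unfixed root and $x$ a fresh tag. Suppose that*

1. *$\Gamma\vdash\mathrm{KILL}_bP_j$ for all $j$, and*
2. *every $\Gamma'\supseteq\Gamma$ that derives all the $\mathrm{FIX}^x_bP_j$ also derives all the $\mathrm{FIX}^x_b\mathrm{EXP}_bP_j$.*

*Then $\Gamma\vdash P_j$ for all $j$.*

*Proof.* Take fresh boxes $s_1,\dots,s_m$ and put
$$\textstyle\bigwedge_jP_j=\mathrm{BOX}^\varnothing_{s_1}P_1\otimes\dots\otimes\mathrm{BOX}^\varnothing_{s_m}P_m .$$
From this equation we obtain $P_j$ by dropping $s_j$ and killing the other $s_i$. Conversely, it follows from the $P_j$ by Lemma 3.1 and Leibniz. Both statements hold over any set of axioms.

The construction commutes with $\mathrm{KILL}_b$, $\mathrm{EXP}_b$ and $\mathrm{FIX}^x_b$. So (1) and (2) supply the two premises of Induct for $\bigwedge_jP_j$. ∎

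### 3.2 Spiders

**Lemma 3.3.** *Let $\beta$ be an unfixed root of $P$ that contains only a boundary wire, attached to a spider on each side and lying in no other box. For a forest $S$ of fresh boxes, let $P+S$ be $P$ with a further copy of that wire, at level $S$. If $\Gamma\vdash P$, then $\Gamma\vdash P+S$.*

*Proof.* We argue by induction on $|S|$, for all $\Gamma$ and $P$. If $S$ is empty, expand $\beta$. Otherwise choose a root $s$ of $S$ and use Induct on it. Let $T$ be the set of boxes of $S$ outside the tree of $s$.

The base case is $P$ together with the empty boxes $T$, which follows by Leibniz.

In the step case we may assume $Q=\mathrm{FIX}^x_s(P+S)$. We must derive $Q$ with one more wire, lying in the boxes $T$ and in fresh copies of the proper descendants of $s$. Let $S'$ be a fresh copy of $S\setminus\{s\}$. As $S'$ is smaller than $S$, we can derive $Q+S'$.

Now merge each box of $T$ with its copy in $S'$, outermost first. At each stage the two boxes have the same proper ancestors, as these are already merged. They have disjoint contents, as their descendants are not yet merged. The result is the required equation. ∎

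**Lemma 3.4 (Fusion).** *The spider law is derivable whenever the two spiders and the wire joining them are at the same level, whatever the number and levels of their other legs.*

*Proof.* By lifting, we may assume the common level is empty. Start from the spider law, and use Lemma 3.3 to add each required leg in a private copy of its level. Kill the four original boxes. Finally, merge all the copies of each box, outermost first, as in the previous proof. ∎

### 3.3 Fans

**Definition 3.5 (Fan).** A node is *local* if all its legs are at its own level. A *fan* is a plain spider with one input and one output, of which one (the *stem*) is at its own level and the other (the *branch*) is at a strictly larger level. A fan is *simple* if its branch lies in exactly one more box than its stem. The *kind* of a fan is its colour together with the direction of its stem.

We always write the stem on the left. For some kinds this reads wires backwards, which is harmless, since string graph equations do not distinguish domain from codomain. For a given kind, $\delta$ and $\epsilon$ denote the concrete plain spiders with a stem and with two and zero branches respectively.

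**Lemma 3.6 (Standard Form).** *Every !-graph is provably equal to one in which each node is local or a simple fan. Only plain spiders are added, and no new overlaps are created.*

*Proof.* By Lemma 3.4, each leg at a larger level than its spider can be moved onto a fan. It remains to factor a fan into simple ones. By lifting, we may assume its stem is at the empty level.

Write $\Delta^T$ for such a fan with its branch at level $T$, and suppose $|T|\ge2$. Let $c$ be a root of $T$, and let $\Delta'$ be the fan of the same kind with stem at level $\{c\}$ and branch at level $T$. We claim that
$$\Delta^T\approx\Delta^{\{c\}};\Delta' .$$
Use Induct on $c$. Killing $c$ turns both sides into $\epsilon$. Expanding $c$ adds a boundary wire at some level $T'$. By Lemma 3.4, each side then equals $\delta;(G\otimes\Delta^{T'})$, where $G$ is that side before the expansion. The inductive hypothesis now applies.

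Repeating this gives simple fans. Every new level is a subset of an old one, so there are no new overlaps. ∎

For a list $\kappa$ of kinds, let $\Delta_\kappa$ be the corresponding simple fans side by side, with stems at the empty level and branches in a box $c$. Define $\delta_\kappa$ and $\epsilon_\kappa$ similarly. A concrete graph $f$ is a *homomorphism* from $\kappa$ to $\lambda$ if $E$ derives
$$f;\delta_\lambda\approx\delta_\kappa;(f\otimes f)\qquad\text{and}\qquad f;\epsilon_\lambda\approx\epsilon_\kappa .$$

**Lemma 3.7 (Naturality).** *For a homomorphism $f$, we have $E\vdash f;\Delta_\lambda\approx\Delta_\kappa;[f]_c$.*

*Proof.* Use Induct on $c$. The base case is the equation for $\epsilon$. By Lemma 3.4, the expansion of the left side equals
$$f;\delta_\lambda;(\Delta_\lambda\otimes1)\;\approx\;\delta_\kappa;((f;\Delta_\lambda)\otimes f)\;\approx\;\delta_\kappa;((\Delta_\kappa;[f]_c)\otimes f),$$
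where the last step is the inductive hypothesis. This fuses to the expansion of the right side. ∎

## 4 Eliminating !-Boxes

We now give a condition on concrete equations under which a box can be eliminated, regardless of what it overlaps.

### 4.1 Splittings

Let $t\ge2$, and let $U$ and $U^{-1}$ be concrete graphs with $t$ inputs and $t$ outputs that are provably inverse. For a concrete node $g$, the graph $g^{\otimes t}$ has a *group* of $t$ wires for each leg of $g$. Let $g^U$ be $g^{\otimes t}$ with $U^{-1}$ attached to each group of inputs and $U$ attached to each group of outputs.

**Definition 4.1 (Splitting).** $U$ is a *splitting of order $t$* if $E$ derives the following.

- **(S1)** $g^U\approx g^{\otimes t}$ for every plain spider $g$.
- **(S2)** For each colour, $\delta_t;U\approx1\otimes e$ and $U^{-1};\mu_t\approx1\otimes e'$ for some concrete $e$ and $e'$. Here $\delta_t$ is the plain spider with one input and $t$ outputs, and $\mu_t$ the one with $t$ inputs and one output.

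A node $g$ *splits* if $E\vdash g^U\approx g\otimes g'$ for some concrete $g'$, where $g$ takes the first wire of each group. For a spider we require this at every arity.

Plain spiders split by (S1). For the rest of this section we fix a splitting of order $t$.

### 4.2 Pumping

Let $c$ be an unfixed root with no boxes nested in it. Write $G[n]$ for the result of expanding $c$ exactly $n$ times and then killing it.

If we choose $t$ of the copies, each wire in $c$ gives a group of $t$ wires at a common level. Let $V$ be the operation that attaches $U$ to each such group of inputs of the graph and $U^{-1}$ to each such group of outputs, at the level of that group. It depends only on the boundary, and it can be undone by attaching the inverse circuits.

**Lemma 4.2.** *Suppose every node of $G$ in $c$ splits. Then there is a !-graph $G'$ such that, for all $n\ge1$,*
$$E\vdash G[n+t-1]\approx V(G[n]\otimes G').$$
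*On the right, the first wire of each boundary group belongs to $G[n]$ and the other $t-1$ belong to $G'$.*

*Proof.* We may ignore tags, since boxes can be fixed afterwards. By Lemma 3.6 we may assume $G$ is in standard form. An end of a wire in $c$ is then one of four things: a boundary point, a local node in $c$, a fan in $c$, or a *crossing fan*, which lies outside $c$ and has this wire as its branch.

In $G[n+t-1]$, a crossing fan has become a local spider with one branch for each copy. Unfuse it, so that the branches of the $t$ chosen copies meet at a separate $\delta_t$ or $\mu_t$. Next insert $U;U^{-1}$ on every group of wires of the chosen copies, other than circles. We absorb these circuits at the ends of the wires as follows.

- A group of local nodes $g$ has become $g^U$. Replace it by $g\otimes g'$.
- A group of fans has $U$ on one side and $U^{-1}$ on the other. By (S1), the circuit on the stems is a homomorphism. Lemma 3.7 moves it onto the branches, where the two circuits cancel.
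- Each new $\delta_t$ is followed by $U$, and each new $\mu_t$ is preceded by $U^{-1}$. Apply (S2).

Each of these steps is a derivable equation, lifted to the appropriate level. The only circuits left are at the boundary, and they make up $V$.

The first wires of the groups now form a single copy of the contents of $c$, attached to the crossing spiders in the original way. With the $n-1$ untouched copies and the rest of the graph, this is $G[n]$. What remains consists of the graphs $g'$, $e$ and $e'$, together with $t-1$ copies of each fan and wire in $c$. No wire joins it to $G[n]$, and it does not depend on $n$. We take it as $G'$. ∎

**Lemma 4.3 (Pumping).** *Suppose every node in $c$ splits, on both sides of $P=(L\approx R)$. If $\Gamma\vdash P[1]$ and $\Gamma\vdash P[t]$, then $\Gamma\vdash P[2t-1]$.*

*Proof.* Take $L'$ and $R'$ from Lemma 4.2. The operation $V$ is the same for both sides. Undoing it in $P[t]$ gives $L[1]\otimes L'\approx R[1]\otimes R'$, and then $P[1]$ gives
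$$L[1]\otimes L'\approx L[1]\otimes R'.\tag{1}$$
We cannot cancel $L[1]$, which may denote zero in some instances. Instead we use (1) in context:
$$L[t]\otimes L'\approx V(L[1]\otimes L')\otimes L'\approx V(L[1]\otimes L')\otimes R'\approx L[t]\otimes R'\approx R[t]\otimes R'.$$
The second step applies (1) to the factor $L[1]$ and the outer copy of $L'$. This match includes every box, so it reflects containment. Applying $V$ and Lemma 4.2 with $n=t$ gives $P[2t-1]$. ∎

### 4.3 The Elimination Theorem

Call a filling *small* if each tuple occurs in it at most $2t-2$ times, and all entries of its tuples are small. A box has only finitely many small fillings.

**Theorem 4.4 (Elimination).** *Let $b$ be an unfixed root of a forest equation $P$, and suppose every node in $b$ splits. Then $\Gamma\vdash P$ if and only if $\Gamma\vdash P\langle M\rangle$ for every small filling $M$ of $b$.*

*Proof.* The forward direction uses only the box operations. We prove the converse by induction on the height of the tree of $b$, for all $\Gamma$ and $P$.

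We apply Lemma 3.2 to the equations $P\langle b+M\rangle$, where $M$ ranges over the small fillings. This suffices, because the empty filling gives $P$. The base cases are the equations $P\langle M\rangle$, which are assumed.

For the step case, write $P_M=\mathrm{FIX}^x_b\,P\langle b+M\rangle$, and suppose $\Gamma'\supseteq\Gamma$ derives $P_M$ for every small $M$. Given a small $M$, we must derive
$$\mathrm{FIX}^x_b\,\mathrm{EXP}_b\,P\langle b+M\rangle .$$
The expansion creates a new unfixed root for each child of $b$. The trees of these roots have smaller height, and their nodes split. Applying the theorem to each of them in turn, it is enough to derive $P_{M+\tau}$ for every tuple $\tau$ of small fillings of the children. If $b$ has no children, $\tau$ is the empty tuple.

If $M+\tau$ is small, this is one of our assumptions. Otherwise $M+\tau=M_0+(2t-1)\tau$, where $M_0$ is small and does not contain $\tau$.

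Let $Q$ be $P_{M_0+\tau}$ with a new root $c$ drawn around the nodes and wires created for $\tau$. No box is nested in $c$, its nodes split, and $Q[n]=P_{M_0+n\tau}$. The fillings $M_0+\tau$ and $M_0+t\tau$ are small, so $\Gamma'$ derives $Q[1]$ and $Q[t]$. By Lemma 4.3 it derives $Q[2t-1]$, which is $P_{M+\tau}$. ∎

Eliminating the roots one after another gives a converse to Merry's soundness theorem.

**Corollary 4.5.** *Let $P$ be a forest equation without fixed boxes, in which every node lying in a box splits. The following are equivalent:*

1. *$E\vdash P$;*
2. *$E$ derives every concrete instance of $P$;*
3. *$E$ derives the finitely many instances given by small fillings.*

## 5 Completeness for the ZX-Calculus

Let $\Phi$ be a group of phases that is either generated by $\pi/2$ or contains $\pi/4$. The nodes of the calculus are the Hadamard gate $H$ and the Z- and X-spiders with phases in $\Phi$.

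The Z-spider of phase $\alpha$ denotes $|0\cdots0\rangle\langle0\cdots0|+e^{i\alpha}|1\cdots1\rangle\langle1\cdots1|$, and the X-spider is the same with $H$ on every leg. So the plain X-spider with $m$ legs is $2^{1-m/2}$ times the indicator that the bits on its legs sum to zero modulo 2. All equalities are exact, including scalars.

A spider theory is *adequate* if its equations are valid and it derives every true concrete equation. The rule sets of [Bac15, JPV18, HNW18] give adequate theories once the spider laws are written with boxes and the concrete rules for reversing wires are included. In this section $E$ is adequate.

A node is *Clifford* if it is $H$ or a spider whose phase is a multiple of $\pi/2$. A box is *Clifford* if all the nodes it contains, on both sides of the equation, are Clifford.

### 5.1 Clifford Boxes

**Proposition 5.1.** *The CNOT circuit*
$$U\,|y_1,\dots,y_5\rangle=|y_1+\dots+y_5,\;y_1+y_2,\;y_1+y_3,\;y_1+y_4,\;y_1+y_5\rangle$$
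*is a splitting of order 5, and every Clifford node splits.*

*Proof.* By adequacy, we only need to check matrix identities and see that $e$, $e'$ and $g'$ have diagrams.

Regard $U$ as a linear map on $\mathbb F_2^5$, and write $U(y)=(x,z)$ with $z\in\mathbb F_2^4$. It is invertible, since $y_1=x+\sum_jz_j$. It sends the all-ones vector $\mathbf1$ to $(1,0)$. Hence
$$y=x\mathbf1+w,$$
where $w=U^{-1}(0,z)$ depends only on $z$ and has even weight.

Five plain Z-spiders require the vectors on their groups of legs to be equal. Five plain X-spiders require them to sum to zero. Both conditions are invariant under a linear bijection, which gives (S1).

For (S2), the map $\delta_5;U$ sends $|x\rangle$ to $|x\rangle|0000\rangle$ for Z, and to $|x\rangle\otimes\frac14\sum_z|z\rangle$ for X. The equations for $\mu_5$ are the transposes.

Write $|y|$ for Hamming weight. If $x=1$, then $|y|=5-|w|$, and $-|w|\equiv|w|\pmod4$ because $|w|$ is even. So for any $y$ and $y'$,
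$$|y|\equiv x+|w|\pmod 4,\qquad y\cdot y'\equiv xx'+w\cdot w'\pmod 2 .$$
Five Z-spiders of phase $k\pi/2$ give the vector $y$ the coefficient $i^{k|y|}=i^{kx}\,i^{k|w|}$. Five Hadamard gates have entries $2^{-5/2}(-1)^{xx'}(-1)^{w\cdot w'}$. In both cases $g^U$ factorises as $g\otimes g'$.

We obtain a diagram for $g'$ by plugging $|0\rangle$ or $\langle0|$ into the first wire of each group of $g^U$, and multiplying by $\sqrt2$ when $g=H$. For a spider with no legs, take $g'=g^{\otimes4}$. Finally, an X-spider is a composite of a Z-spider and Hadamard gates, and $g\mapsto g^U$ respects composition. ∎

**Remark 5.2.** The same construction works in other calculi, with
$$U(y)=\Big(\textstyle\sum_jy_j,\;y_2-y_1,\;\dots,\;y_t-y_1\Big).$$

For linear relations over $\mathbb F_p$, take $t=p+1$. Every generator then satisfies $g^U=g^{\otimes t}$. The case $p=2$ is the model of the Z/X calculus without angles or scalars that Merry uses, and complete concrete axioms are given in [BSZ17].

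For stabiliser qudits of dimension $d$, take $t=2d+1$ and write $y=x\mathbf1+w$ with $\sum_jw_j\equiv0\pmod d$. Then $\sum_j(x+w_j)^2\equiv x^2+\sum_jw_j^2\pmod{2d}$ and $y\cdot y'\equiv xx'+w\cdot w'\pmod d$. So quadratic phases and the Fourier transform split.

Corollary 4.5 therefore applies to any spider theory that is complete for concrete diagrams in one of these models.

### 5.2 Isolated Boxes

Call an equation *tame* if it is a forest without fixed boxes and, of any two overlapping boxes, at least one is Clifford. It remains to deal with boxes that are not Clifford.

**Lemma 5.3.** *Suppose $\pi/4\in\Phi$. Let $P$ be valid and tame, with a root $b$ that overlaps no box. Then there are five valid tame equations, each with fewer boxes than $P$, such that $E\vdash P$ if $E$ derives all five.*

*Proof.* Put both sides in standard form. Since $b$ overlaps nothing, every crossing fan for $b$ is at the empty level. So the two sides have the form
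$$L=O;\Delta_\kappa;[F]_b,\qquad R=O';\Delta_\lambda;[F']_b .$$
Here $O$ and $O'$ have the boxes outside the tree of $b$, and $F$ and $F'$ have the proper descendants of $b$. Boundary wires are left implicit.

Let $X$ be the product basis on the stems of $\kappa$, using $|0\rangle,|1\rangle$ for Z-fans and $|+\rangle,|-\rangle$ for X-fans. Define $Y$ likewise for $\lambda$. For $x\in X$, let $F_x$ be the function that sends an instantiation of $F$ to its value with $x$ plugged in. Define $O_x$, and $F'_y$ and $O'_y$ for $y\in Y$, in the same way. An instance of $L$ with $n$ copies of $b$ then denotes
$$\sum_{x\in X}O_x(\iota)\otimes F_x(\tau_1)\otimes\dots\otimes F_x(\tau_n),$$
where $\iota$ instantiates $O$ and the $\tau_i$ instantiate $F$.

We may assume that the zero function occurs among both the $F_x$ and the $F'_y$. To arrange this, add to each side a Z-fan with $|0\rangle$ on its stem and $\langle0|$ on its branch. This is provably equal to the empty graph, by Lemma 3.7 for the homomorphism $|0\rangle$. Plugging $|1\rangle$ into the new wire of $F$ or $F'$ gives zero.

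For a function $h$, put
$$A_h=\sum_{x:\,F_x=h}O_x,\qquad A'_h=\sum_{y:\,F'_y=h}O'_y .$$
Validity of $P$ says that, for all $n\ge0$, all $\iota$ and all $\tau_i$,
$$\sum_h\,(A_h-A'_h)(\iota)\otimes h(\tau_1)\otimes\dots\otimes h(\tau_n)=0 .$$
Take as letters the pairs consisting of an instantiation $\tau$ and an index of an entry of $h(\tau)$. Each $h$ then defines a homomorphism from the free monoid on these letters to $(\mathbb C,\times)$. Distinct monoid homomorphisms into a field are linearly independent, by the Dedekind–Artin lemma. So $A_h=A'_h$ for every $h$. In particular, both vanish unless $h$ is *shared*, meaning that it occurs on both sides.

We now choose four functions.

- $r:X\to X$ sends each $x$ to a chosen representative of the elements with the same $F_x$.
- $r':Y\to Y$ does the same for $F'$.
- $p:X\to X$ is a retraction onto the set of representatives of shared functions. This set is non-empty, as the zero function is shared.
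- $\varphi:X\to Y$ sends $x$ to the representative $y$ with $F'_y=F_{p(x)}$.

The linear extension of each has a concrete Clifford+T diagram. Indeed, any Boolean function can be built from Toffoli gates, constants, copying and erasing. Hadamard gates change the basis, and two-legged Z-spiders reverse wires. These diagrams send basis vectors to basis vectors, so by adequacy they are homomorphisms.

The five equations are
$$F\approx r;F,\qquad F'\approx r';F',\qquad p;F\approx\varphi;F',$$
$$O;r\approx O;r;p,\qquad O;r;\varphi\approx O';r' .$$
The first three are valid by the choice of the functions. For the last two, note that $O;r$ has component $A_h$ at the representative of $h$, and is zero away from the representatives of shared functions. The same holds for $O';r'$, and $A_h=A'_h$.

None of the five equations contains $b$. They are tame, because the added diagrams lie in none of their boxes.

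If they are derivable, Lemma 3.1 places the first three inside $b$. Using Lemma 3.7 to move homomorphisms through the fans, we obtain
$$\begin{aligned}
L&\approx O;\Delta_\kappa;[r;F]_b\approx O;r;\Delta_\kappa;[F]_b\approx O;r;p;\Delta_\kappa;[F]_b\\
&\approx O;r;\Delta_\kappa;[p;F]_b\approx O;r;\Delta_\kappa;[\varphi;F']_b\approx O;r;\varphi;\Delta_\lambda;[F']_b\\
&\approx O';r';\Delta_\lambda;[F']_b\approx O';\Delta_\lambda;[r';F']_b\approx R.\qquad∎
\end{aligned}$$

### 5.3 The Completeness Theorem

**Theorem 5.4 (Completeness).** *If $E$ is adequate and $P$ is tame, then $E\vdash P$ if and only if $P$ is valid.*

*Proof.* The forward direction is soundness. We prove the converse by induction on the number of boxes. If there are none, it is adequacy.

Suppose some root is Clifford. By Proposition 5.1 and Theorem 4.4, it is enough to derive the equations $P\langle M\rangle$ for the small fillings of that root. These are valid and have fewer boxes. They are tame, since filling a root creates no overlaps between the remaining boxes and puts no non-Clifford node in a Clifford box.

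Otherwise no root is Clifford, so $\pi/4\in\Phi$ and no two roots overlap. If a root overlapped any box, it would overlap the root of that box's tree. So every root satisfies the hypothesis of Lemma 5.3, which completes the induction. ∎

**Corollary 5.5.**

1. *Merry's logic is complete for all forest equations of the stabiliser ZX-calculus.*
2. *It is complete for all equations of the universal ZX-calculus in which no boxes overlap.*
3. *For finite $\Phi$, validity of tame equations is decidable.*
4. *A forest equation whose boxes are all Clifford is valid if and only if its instances given by small fillings are true. Without nesting, these are the instances with at most eight copies of each box.*

*Proof.* The equations in (1) and (2) are tame. For (3), the spider laws and the true concrete equations form a decidable adequate theory, so we can search for a derivation and a false instance in parallel. Part (4) follows from Corollary 4.5 with $t=5$, together with soundness. ∎

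The bound in (4) does not depend on the size of the diagrams or on the number of overlapping boxes. It cannot be lowered.

**Example 5.6.** Take a plain Z-spider outside a box, joined to a one-legged spider inside it. Suppose the box is copied $n$ times.

- If the inner spider is Z with phase $\pi$, the value is $\alpha(n)=1+(-1)^n$.
- If it is Z with phase $\pi/2$, the value is $\beta(n)=1+i^n$.
- If it is a plain X-spider, the value is $\gamma(n)=2^{n/2}$ for $n>0$, and $\gamma(0)=2$.

Using one box throughout, we can write a stabiliser equation whose instances are
$$\alpha(n)\,\beta(n)\,\gamma(n)^2=\alpha(n)\,\beta(n)\cdot4\,(\sqrt2)^n .$$
Both sides vanish unless $4$ divides $n$. They agree at $n=0$ and $n=4$, and differ at $n=8$.

## 6 The Limits of Completeness

We now show that neither condition in the definition of tameness can be omitted, even if arbitrary new rules are allowed.

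We use Gurevich's theorem [Gur66]: it is undecidable whether a given finite set of equations between words implies a further equation $u=v$ in all finite semigroups. A semigroup can be given an identity, so we may add a generator $e$ with $ge=g$ for every generator $g$. By naming subwords, we may also assume that each hypothesis has the form $gh=k$, and that $u$ and $v$ are generators.

Given finite sets $A$, $B$ and $C$, consider unknown matrices over $\mathbb F_2$ with the following shapes:
$$X_g:A\times B,\qquad Y_g:B\times C,\qquad Z_g:A\times C,\qquad X':B\times A,\qquad Y':C\times B .$$
Let $\mathcal H$ be the system consisting of $X_gY_h=Z_k$ for each hypothesis $gh=k$, together with $X'Z_g=Y_g$ and $Z_gY'=X_g$ for each generator $g$. Let $\mathcal K$ be the equation $X_u=X_v$.

**Lemma 6.1.** *The hypotheses imply $u=v$ in all finite semigroups if and only if $\mathcal H$ implies $\mathcal K$ for all finite $A$, $B$ and $C$.*

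*Proof.* A finite counterexample has a faithful representation $\rho$ by square matrices over $\mathbb F_2$. Setting $X_g=Y_g=Z_g=\rho(g)$ and $X'=Y'=I$ satisfies $\mathcal H$ but not $\mathcal K$.

Conversely, suppose the implication holds in finite semigroups, and take a solution of $\mathcal H$. Put $\rho(g)=X_gX'$. For a hypothesis $gh=k$,
$$\rho(g)\rho(h)=X_gX'Z_hY'X'=X_gY_hY'X'=Z_kY'X'=\rho(k).$$
Hence $\rho(u)=\rho(v)$. Since $X_g=Z_gY'=X_gY_eY'=\rho(g)Z_eY'$ for every $g$, it follows that $X_u=X_v$. ∎

**Theorem 6.2.** *In each of the following classes, the valid equations are not recursively enumerable:*

1. *equations built from plain Z- and X-spiders, where a box may have two parents;*
2. *Clifford+T equations with three boxes and no nesting.*

*So no sound logic with recursively enumerable theorems is complete for either class.*

*Proof.* The invalid equations are recursively enumerable, so it suffices to prove undecidability. Take three roots $a$, $b$ and $c$, whose copies will form the sets $A$, $B$ and $C$.

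Each equation of $\mathcal H$ has the form $MN=W$, where the three matrices use the three different pairs of index sets. We describe the case where $M$ has shape $A\times B$ and $N$ has shape $B\times C$. The other cases are the same with the roots permuted.

We normalise every X-spider to be an exact parity check, by placing the scalar $\frac12$ at its level and $\sqrt2$ at the level of each leg. These scalars can be built from plain spiders: a Z-spider and an X-spider joined by one wire give $\sqrt2$, and joined by three wires give $1/\sqrt2$.

(1) For each unknown matrix, take a box nested in the two roots that index it. Once the roots are expanded and killed, this box has one independent copy for each entry. The number of times that copy is expanded, modulo 2, is the value of the entry. All matrices arise in this way.

Let $L$ have one Z-spider, in no box, with one output. For each equation $MN=W$, with corresponding boxes $m$, $n$ and $w$, add an X-spider at level $\{a,c\}$. Join it to the Z-spider by one wire at level $\{a,b,c,m,n\}$ and another at level $\{a,c,w\}$.

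If the Z-spider carries the bit $y$, the copy of this X-spider at $(i,k)$ imposes $(MN+W)_{ik}\,y=0$. So an instance of $L$ denotes $|0\rangle+|1\rangle$ if its matrices satisfy $\mathcal H$, and $|0\rangle$ otherwise.

Form $R$ by adding an X-spider at level $\{a,b\}$, joined to the Z-spider by one wire in the box of $X_u$ and one in the box of $X_v$. This imposes $(X_u+X_v)_{ij}\,y=0$. So $L\approx R$ is valid exactly when $\mathcal H$ implies $\mathcal K$.

(2) For each unknown matrix, take instead a plain Z-spider lying in the two roots that index it. Its copies carry the entries. For each equation $MN=W$, feed the spiders of $M$ and $N$ into an AND gate at level $\{a,b,c\}$. Connect the output of the gate, and the spider of $W$, to an X-spider at level $\{a,c\}$.

The resulting scalar $L$ counts the solutions of $\mathcal H$. Form $R$ by adding an X-spider at level $\{a,b\}$ joined to the spiders of $X_u$ and $X_v$. It counts the solutions that also satisfy $\mathcal K$. Again $L\approx R$ is valid exactly when $\mathcal H$ implies $\mathcal K$.

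In both cases Lemma 6.1 gives undecidability. ∎

## 7 Related Work

Kissinger and Quick [KQ15] extend Merry's logic to a first-order logic with conjunction, implication and quantifiers over boxes, and allow non-commutative nodes. Their boxes are nested as a forest by definition. Lemma 3.2 shows that the use of conjunction we need is already available in the equational logic. We know of no earlier completeness theorem for either system.

The closest earlier result is Miller-Bakewell's [MB19]. For a box that is *separated* from the others, he bounds the number of instances that must be checked by a quantity exponential in the number of wires leaving the box. Decidability for separated boxes is therefore due to him. His method verifies an equation without deriving it, and does not apply when the number of crossing wires is unbounded. Theorem 4.4 needs no separation, and Theorem 5.4 produces derivations. Other work checks size-indexed families of circuits using weighted automata [ACH+25, Chu26].

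The algebra behind Proposition 5.1 belongs to the theory of Clifford tensor powers, developed by Gross, Nezami and Walter [GNW21] and by Montealegre-Mora and Gross [MG22]. There, linear changes of variables across the copies are governed by Hamming weight modulo 4. Our circuit is the orthogonal decomposition of $\mathbb F_2^5$ into the all-ones line and the even-weight vectors. What is new is its use as a pumping principle, derivable in the logic and uniform in the remaining boxes.

Lemma 5.3 adapts the idea of linking equivalent weighted automata by a chain of simulations [BLS06]. Theorem 6.2 is a reduction of a familiar type. Undecidability with three variables is well known in algebraic logic [Mad80], and we include the theorem to mark the boundary of the positive result.

## 8 Conclusions and Further Work

We have shown that !-box induction, in the form Merry gave it, proves every valid forest equation of stabiliser quantum mechanics. It also proves every valid forest equation of the universal ZX-calculus in which non-Clifford boxes do not overlap one another. The only axioms that need boxes are the spider laws. The proof for Clifford boxes is constructive, so a proof assistant could assemble a derivation from the proofs of finitely many concrete instances.

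### 8.1 Further Work

Theorem 6.2 uses three mutually overlapping non-Clifford boxes, while Theorem 5.4 permits no overlap between such boxes. We make no claim here about the case in between.

The number of small fillings grows as a tower of exponentials in the depth of nesting. We have shown that the bound is optimal without nesting, but we have not determined how much of this growth is necessary.

Finally, pumping relies on the copies of a box being unordered. A completeness theorem for the non-commutative nodes of [KQ15] would need a different argument.

## Bibliography

- **[ACH+25]** P. A. Abdulla, Y.-F. Chen, M. Hečko, L. Holík, O. Lengál, J.-A. Lin and R. S. Thinniyam. Parameterized verification of quantum circuits. arXiv:2511.19897, 2025.
- **[Bac14]** M. Backens. The ZX-calculus is complete for stabilizer quantum mechanics. *New Journal of Physics* 16, 2014.
- **[Bac15]** M. Backens. Making the stabilizer ZX-calculus complete for scalars. *QPL*, 2015.
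- **[BLS06]** M.-P. Béal, S. Lombardy and J. Sakarovitch. Conjugacy and equivalence of weighted automata and functional transducers. *CSR*, 2006.
- **[BSZ17]** F. Bonchi, P. Sobociński and F. Zanasi. Interacting Hopf algebras. *Journal of Pure and Applied Algebra* 221, 2017.
- **[CD08]** B. Coecke and R. Duncan. Interacting quantum observables. *ICALP*, 2008.
- **[Chu26]** P. Chuklanov. Parameterized equivalence checking of quantum circuit generators via weighted automata. arXiv:2611.12049, 2026.
- **[DD09]** L. Dixon and R. Duncan. Graphical reasoning in compact closed categories for quantum computation. *Annals of Mathematics and Artificial Intelligence* 56, 2009.
- **[GNW21]** D. Gross, S. Nezami and M. Walter. Schur–Weyl duality for the Clifford group with applications. *Communications in Mathematical Physics* 385, 2021.
- **[Gur66]** Yu. Gurevich. The word problem for certain classes of semigroups. *Algebra i Logika* 5, 1966.
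- **[HNW18]** A. Hadzihasanovic, K. F. Ng and Q. Wang. Two complete axiomatisations of pure-state qubit quantum computing. *LICS*, 2018.
- **[JPV18]** E. Jeandel, S. Perdrix and R. Vilmart. A complete axiomatisation of the ZX-calculus for Clifford+T quantum mechanics. *LICS*, 2018.
- **[KMS12]** A. Kissinger, A. Merry and M. Soloviev. Pattern graph rewrite systems. *DCM*, 2012.
- **[KQ15]** A. Kissinger and D. Quick. A first-order logic for string diagrams. *CALCO*, 2015. arXiv:1505.00343.
- **[Mad80]** R. Maddux. The equational theory of CA₃ is undecidable. *Journal of Symbolic Logic* 45, 1980.
- **[MB19]** H. Miller-Bakewell. Finite verification of infinite families of diagram equations. *QPL*, 2019. arXiv:1904.00706.
- **[Mer13]** A. Merry. *Reasoning with !-Graphs*. DPhil thesis, University of Oxford, 2013.
- **[MG22]** F. Montealegre-Mora and D. Gross. Duality theory for Clifford tensor powers. arXiv:2208.01688, 2022.
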